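\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Iso}{\mathsf{Iso}}

\title{Near-Optimal Lower Bounds for Parallel Diffusion Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel diffusion sampler may evaluate a score estimate at polynomially many points in each round. For smooth, near-isotropic Gaussian mixtures in $\R^d$ and scores that are accurate in mean square, Kou and Wang proved that $\widetilde\Omega(d^{1/3})$ rounds are necessary, and that $\widetilde O(d^{5/6})$ rounds suffice for their hard family.

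We show that the worst-case exponent is $1/2$. We prove (1) a lower bound of $\Omega(\sqrt d/\log^{3/2}d)$ rounds, which holds even when the score estimate has inverse-polynomial error at \emph{every} point, and (2) an upper bound of $O(\sqrt{d/\log d})$ rounds, which needs only mean-square accuracy. The lower bound also holds for approximate conditional marginals on the hypercube. Our hard targets are supported near the cliques of a hidden random graph whose vertices are codewords from codebooks of many different sizes. A switching argument shows that the cliques within reach of an algorithm grow by only logarithmically many vertices per round.
\end{abstract}

\section{Introduction}

A diffusion sampler turns noise into a sample by evaluating a learned score many times, and its latency is set by the longest chain of evaluations that depend on one another. Parallel methods shorten this chain by evaluating the score on guesses of the future trajectory \cite{SBE23,GCC25,HDSA25,ABC25}. Kou and Wang \cite{KW26} proved that a polynomial number of rounds is unavoidable, even for smooth and near-isotropic targets. Their work leaves the following question open.

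\begin{center}
\emph{What is the optimal number of rounds, and does it drop\\ when the score is accurate everywhere rather than on average?}
\end{center}

The second half of the question arises because the lower bounds of \cite{KW26,XP26} use oracles that return a wrong answer on atypical inputs. Such an oracle is accurate in mean square, but it may be far from the true score at the points an algorithm actually queries.

\paragraph{Oracle model.}
We use the model of \cite{XP26,KW26}. For a target $\pi$ on $\R^d$, let $\pi^{(\sigma)}=\pi*\cN(0,\sigma^2I_d)$ and $s_{\pi,\sigma}=\nabla\log\pi^{(\sigma)}$. An oracle is a fixed map $(y,\sigma)\mapsto\widehat s_\sigma(y)$. It is \emph{$L^2$-accurate} if
\begin{equation}\label{eq:L2}
 \E_{Y\sim\pi^{(\sigma)}}\|\widehat s_\sigma(Y)-s_{\pi,\sigma}(Y)\|_2^2\le \eps^2/\sigma^2
 \qquad\text{for all }\sigma>0,
\end{equation}
and \emph{uniformly accurate} if it satisfies the stronger condition
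\begin{equation}\label{eq:unif}
 \|\widehat s_\sigma(y)-s_{\pi,\sigma}(y)\|_2\le \eps/\sigma
 \qquad\text{for all }y\in\R^d,\ \sigma>0.
\end{equation}
In each round an algorithm submits up to $P$ queries, at any locations and noise levels. We count rounds and place no limit on computation.

\subsection{Main results}

In both statements below, $P$ is polynomial in $d$, $\eps$ is inverse-polynomial, and the goal is total variation error $1/10$.

\begin{theorem}[Lower bound; consequence of Theorem~\ref{thm:lower}]\label{thm:intro-lower}
There are near-isotropic mixtures of Gaussians, with centers in $\{\pm1\}^d$ and constant component variance, that require $\Omega(\sqrt d/\log^{3/2}d)$ rounds to sample, even from uniformly accurate scores.
\end{theorem}

This raises the exponent in the main theorem of \cite{KW26} from $1/3$ to $1/2$, against a stronger oracle. It also answers the question in \cite{KW26} of whether polynomial lower bounds survive under uniform error. The new exponent cannot be improved, even for the weaker oracle.

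\begin{theorem}[Upper bound; consequence of Theorem~\ref{thm:upper}]\label{thm:intro-upper}
Fix $\gamma>0$ and let $P\ge d^5$. Every target $\mu*\cN(0,\gamma^2I_d)$ with $\E_\mu\|X\|_2^2\le d$ can be sampled from $L^2$-accurate scores in $O(\sqrt{d/\log d})$ rounds.
\end{theorem}

The round complexity of smooth near-isotropic targets is therefore $\widetilde\Theta(\sqrt d)$ under either \eqref{eq:L2} or \eqref{eq:unif}, and the two bounds differ by one factor of $\log d$. The lower bound extends to any-order autoregressive models with approximate marginals (Corollary~\ref{cor:marginals}). It does not cover exact scores returned with unlimited precision.

\paragraph{Proof overview.}
As in \cite{KW26}, we split the coordinates into $B$ blocks and hide random codebooks in them. There, the order in which blocks can be learned is fixed in advance and enforced by the oracle. Here there is no prescribed order, and the obstruction lies in the target itself.

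Two codewords from different blocks are declared compatible with a small inverse-polynomial probability. A sample uses codewords in about half of the blocks, and these must be pairwise compatible, so they form a clique in a hidden graph. An algorithm can find individual codewords in every block at once. However, codewords found separately are incompatible, so a large clique has to be grown by extending a smaller one.

To slow this growth, each block holds $\Theta(B)$ codebooks of geometrically increasing sizes. Given a query and a known clique, most codebooks are either so sparse that no compatible word matches the query, or so dense that the matching words average out. Only those near the threshold are informative. The threshold depends on the query, but wherever it lies, it is close to only a $O(1/B)$ fraction of the codebooks of a block. So only a few blocks of a typical clique are informative at a time.

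To make this rigorous, we imagine that each answer is computed from hidden posterior samples, each of which releases one noisy bit. We then bound the number of vertices that two hidden samples can share. This number grows by $O(\log d)$ per round. On the other hand, two posterior samples taken at a genuine draw from the target share $\Omega(B)$ vertices. Section~\ref{sec:why} explains why we can take $B\approx\sqrt{d/\log d}$.

\subsection{Related work}

\paragraph{Sequential diffusion sampling.}
Mean-square accuracy suffices for polynomial-time sampling \cite{CCL23}, and in fact for $\widetilde O(d)$ queries \cite{BDDD24,CCDR26}. Xun and Price \cite{XP26} prove that $\widetilde\Omega(\sqrt d)$ queries are necessary, though on their instances these queries can be made in parallel. Under a subexponential error tail their bound is $\Omega(d^{1/4})$. Theorem~\ref{thm:intro-lower} with $P=1$ raises that bound to $\widetilde\Omega(\sqrt d)$.

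\paragraph{Parallel sampling algorithms.}
Picard-type methods are fast when the scores have small Lipschitz constants \cite{GCC25}. Without this assumption, autospeculation gives $\widetilde O(d^{2/3})$ rounds \cite{HDSA25}, improved to $\widetilde O(\sqrt d)$ by Anari et al.\ \cite{ABC25}, for denoisers that are exact or have uniformly small error. Our algorithm uses their idea of proposing a stretch of trajectory with frozen drift and accepting it as a whole. What we add is a stopping rule that makes the analysis work under \eqref{eq:L2}.

\paragraph{Query and round lower bounds.}
The closest result is \cite{KW26}, which builds on $\widetilde\Omega(d^{1/3})$ round bounds for parallel search \cite{KUW88} and for exact counting oracles \cite{AGR24}. The $\Omega(d)$ bound of \cite{KW26} for boxes concerns unsmoothed targets with exponentially large condition number, and so is consistent with Theorem~\ref{thm:intro-upper}. Chen and Wang \cite{CW26} compare Gaussian and discrete diffusion oracles, and Dogariu \cite{Dog26} settles the round complexity of log-concave sampling at fixed condition number.

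We borrow several ideas. The distinction between sparse and dense codebooks is from \cite{XP26}, and the final averaging argument follows \cite{KW26}. Simulating statistical queries by one noisy bit per sample is standard \cite{KLN11,FGR17}, as are switching arguments \cite{Wor99} and comparison with a planted model \cite{AC08}. Clique finding with few adaptive rounds was studied, for edge queries, in \cite{FGN18}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} the upper bound. The probability estimates they use are proved in Appendices~\ref{app:lower} and~\ref{app:upper}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. The smoothing parameter $\gamma>0$ is fixed, $\Gamma=1+\gamma^2$, and $d$ is sufficiently large in terms of $\gamma$. Implicit constants may depend on $\gamma$. As in \cite{KW26}, we call $\pi$ \emph{near-isotropic} if
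\[
 \|\E_\pi Y\|_2\le d^{-10},\qquad
 \|\operatorname{Cov}(\pi)-\Gamma I_d\|_{\mathrm{op}}\le d^{-10}.
\]

\subsection{Parallel algorithms and sampling accuracy}
The queries of a round, and the final output, are functions of the earlier answers and of a random seed that is independent of the instance. For a target and an oracle, $Q$ denotes the law of the output. The sampling error is $\TV(Q,\pi)$.

\subsection{Gaussian identities}
Let $\pi=\mu*\cN(0,\gamma^2I_d)$, let $X\sim\mu$ and $Z\sim\cN(0,I_d)$ be independent, and put $\tau^2=\gamma^2+\sigma^2$. Tweedie's formula states that
\begin{equation}\label{eq:tweedie}
 y+\tau^2s_{\pi,\sigma}(y)=\E[X\mid X+\tau Z=y].
\end{equation}
If $\mu$ is supported on $\{\pm1\}^d$, the posterior on the right is proportional to $h_{y/\tau^2}(x)\mu(x)$. Here $h_\theta$ is the product law on $\{\pm1\}^d$ with $h_\theta(x)\propto e^{\langle\theta,x\rangle}$.

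\section{Parallel lower bounds for near-isotropic targets}\label{sec:lower}

\begin{theorem}[Parallel lower bound]\label{thm:lower}
For every $\gamma>0$ there is $c>0$ such that the following holds for all large $d$. Let $P\ge1$ be an integer, let $\eps\in(0,1]$, and let $R$ be an integer with
\[
 1\le R\le \frac{c\sqrt d}{\log^{3/2}(dP/\eps)}.
\]
There is a distribution over pairs $(\pi,\widehat s)$ with these properties.
\begin{enumerate}
\item Each $\pi$ is near-isotropic and equals $\mu*\cN(0,\gamma^2I_d)$ for some $\mu$ on $\{\pm1\}^d$.
\item Each $\widehat s$ satisfies \eqref{eq:unif}, and $\widehat s_\sigma$ is $O(d)$-Lipschitz uniformly in $\sigma$.
\item Every randomized algorithm with $R$ rounds of $P$ queries satisfies $\Pr[\TV(Q,\pi)\ge0.9]\ge0.9$, where the probability is over the pair.
\end{enumerate}
\end{theorem}

We first define the target and the oracle. Section~\ref{sec:growth} bounds the progress made in a round, and Section~\ref{sec:gap} turns this bound into sampling error.

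\paragraph{Parameters.}
Set
\begin{gather*}
 \eta=\frac{\min\{1,\gamma\}\,\eps}{2d^{3/2}},\qquad
 n_0=\Bigl\lceil\frac{8d^4P}{\eta^2}\Bigr\rceil,\qquad
 N=2d^3Pn_0+2,\qquad
 \Delta=\lceil3\log_2(4Nd)\rceil,\\
 M=2^\Delta,\qquad
 B=\Bigl\lfloor\frac1{40}\sqrt{\frac d{\Gamma\Delta}}\Bigr\rfloor,\qquad
 L=24B,\qquad m=\lfloor d/B\rfloor.
\end{gather*}
Since $\Delta=O(\log(dP/\eps))$, a small enough $c$ gives the first of the following inequalities. The other two follow from the definitions.
\begin{equation}\label{eq:params}
 8\Delta(R+1)\le B,\qquad M\ge64N^3d^3,\qquad m\ge800\,\Gamma\Delta B.
\end{equation}

\paragraph{Construction.}
Split the coordinates into $B$ blocks of sizes $m_j\in\{m,m+1\}$, and write $x_j$ for the part of $x$ in block $j$. A \emph{vertex} is a triple $v=(j,u,r)$ consisting of a block $j\in[B]$, a word $u\in\{\pm1\}^{m_j}$ and a \emph{rank} $r\in\{L+1,\dots,2L\}$. An \emph{element} is a vertex or an unordered pair of vertices from different blocks. The hidden graph $G$ is a random set of elements. It contains each element $e$ independently with probability $q_e$, where
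\[
 q_{(j,u,r)}=M^r2^{-m_j},\qquad q_{\{v,v'\}}=1/M.
\]
These probabilities are less than one by \eqref{eq:params}. Thus each block has a codebook of expected size $M^r$ for every rank $r$. For a set $F$ of elements, put $q(F)=\prod_{e\in F}q_e$. For a set $K$ of vertices from distinct blocks, let $\overline K$ consist of its vertices and their pairs. We call $K$ a \emph{clique} if $\overline K\subseteq G$.

A \emph{marked point} is a pair $\xi=(x,\mathbf r)$, where $x\in\{\pm1\}^d$ and each $r_j$, $j\in[B]$, is a rank or zero. Its vertex set is
\[
 K(\xi)=\{(j,x_j,r_j):r_j\ne0\}.
\]
Let $\nu$ be the product law on $\mathbf r$ under which $r_j$ is zero with probability $1/2$ and equals each rank with probability $1/(2L)$. For any law $h=h_1\otimes\dots\otimes h_B$ on $\{\pm1\}^d$ that is a product over the blocks, define the probability distribution
\begin{equation}\label{eq:tilt}
 \mu_G^h(\xi)=\frac{h(x)\,\nu(\mathbf r)}{Z_G(h)}\cdot
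 \frac{\one\{\overline{K(\xi)}\subseteq G\}}{q(\overline{K(\xi)})}.
\end{equation}
The normalizer $Z_G(h)$ is positive, because $\mathbf r=0$ always contributes, and it is nondecreasing in $G$.

When $h$ is uniform, we write $Z_G$ for the normalizer and $\mu_G$ for the law of $x$. This law has full support, and for general $h$ the law of $x$ is proportional to $h(x)\mu_G(x)$. The target is
\[
 \pi_G=\mu_G*\cN(0,\gamma^2I_d).
\]

\begin{lemma}[Near-isotropy]\label{lem:iso}
The event $\Iso$ that $Z_G\ge1/2$ and $\pi_G$ is near-isotropic has probability at least $1/2$.
\end{lemma}

The proof is in Appendix~\ref{app:iso}.

\paragraph{The oracle.}
A \emph{tilt query} consists of a product law $h$ as above and a function $\psi:\{\pm1\}^d\to[1/4,3/4]$. To answer it, we draw a fresh \emph{hidden sample} $\xi=(x,\mathbf r)\sim\mu_G^h$ and return a single bit, equal to one with probability $\psi(x)$. A \emph{tilt algorithm} makes such queries in rounds, with batch sizes fixed in advance. Tilt queries suffice to implement an accurate score oracle.

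\begin{lemma}[Accuracy and simulation]\label{lem:oracle}
Given $G$, one can draw a random oracle $\widehat s$ for $\pi_G$ that always satisfies item 2 of Theorem~\ref{thm:lower} and has the following property. For every algorithm making $R$ rounds of $P$ queries to $\widehat s$, there is an $R$-round tilt algorithm with at most $N-2$ queries, and a coupling under which the two outputs agree with probability at least $1-1/d$ for every $G$.
\end{lemma}

The oracle interpolates a table of empirical posterior means. The table is drawn once and is part of the instance. Appendix~\ref{app:oracle} gives the details.

\subsection{Only a few additional blocks per round}\label{sec:growth}

Consider a tilt algorithm and fix its seed. For its $i$-th query, write $(h^i,\psi^i)$ for the query, $\xi^i=(x^i,\mathbf r^i)$ for the hidden sample, and $K^i=K(\xi^i)$. Each $K^i$ is a clique.

\begin{lemma}[Hidden samples have small overlaps]\label{lem:overlap}
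Suppose a tilt algorithm makes at most $N$ queries in $R'$ rounds, where $8\Delta R'\le B$. With probability at least $1-1/d$ over $G$ and the hidden samples and bits,
\[
 |K^i\cap K^{i'}|<2\Delta R'\qquad\text{for all }i\ne i'.
\]
\end{lemma}

\paragraph{Levels.}
The \emph{level} of $v=(j,u,r)$ for query $i$ is
\[
 \ell^i(v)=\bigl\lceil\log_M\bigl(q_v/h^i_j(u)\bigr)\bigr\rceil
 =r+\bigl\lceil\log_M\bigl(2^{-m_j}/h^i_j(u)\bigr)\bigr\rceil .
\]
It is $+\infty$ if $h^i_j(u)=0$, in which case $v\notin K^i$. Roughly, a vertex of level $t$ has weight $M^{-t}$ under the query, and this weight is multiplied by $M^a$ once we condition on $a$ of its neighbors.

For a fixed block and word, distinct ranks have distinct finite levels. Since $q_v\le h^i_j(u)M^{\ell^i(v)}$ whenever the level is finite, it follows that for every integer $t$,
\begin{equation}\label{eq:mass}
 \sum_{v:\,\ell^i(v)\le t}q_v\le\sum_j\sum_u h^i_j(u)\sum_{\ell\le t}M^\ell\le2BM^t.
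\end{equation}

Let $U^i$ be the union of the cliques $K^{i'}$ from rounds strictly before the round of $i$. The vertices of $K^i\setminus U^i$ are \emph{fresh}. Define
\[
 K^i(t)=(K^i\cap U^i)\cup\{v\in K^i:\ell^i(v)\le t\}.
\]
We call the first $\rho$ rounds \emph{$k$-good} if every query $i$ in them satisfies
\begin{enumerate}
\item[(a)] $K^i\cap K^{i'}\subseteq K^i(k)$ for every other query $i'$ in these rounds, and
\item[(b)] $|K^i(t)|<t$ for every integer $t\ge k$.
\end{enumerate}
Both conditions are preserved when $k$ increases. Finally, for distinct queries $i,i'$ with $i$ in a round no later than that of $i'$, let $I(i,i')$ consist of $i$, $i'$ and all queries from rounds before that of $i'$.

\begin{lemma}[Four typical events]\label{lem:events}
In the setting of Lemma~\ref{lem:overlap}, the following hold simultaneously with probability at least $1-1/d$.
\begin{enumerate}
\item[(E1)] \emph{Cliques do not combine.} For every $i$, each nonempty clique inside $U^i$ lies in a single $K^{i'}$ from an earlier round.
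\item[(E2)] \emph{Shared vertices have low level.} For all $i,i'$ as above, if $v\in K^i\cap K^{i'}$ lies in no other clique $K^{i''}$ with $i''\in I(i,i')$, then $\ell^i(v)\le|K^i\cap K^{i'}|$.
\item[(E3)] \emph{Extensions have high level.} Let $i$ be in round $\rho+1$, let $k=2\Delta\rho$, and suppose the first $\rho$ rounds are $k$-good. Let $A$ be empty or a subset of $K^{i'}(k)$ for some $i'$ in those rounds. If $v\notin U^i$ and $A\cup\{v\}$ is a clique, then $\ell^i(v)\ge2|A|-k$.
\item[(E4)] \emph{Fresh levels are spread out.} For every $i$ and all integers $|t_0|\le B$ and $w\ge1$, fewer than $w/4+\Delta$ fresh vertices of $K^i$ have $\ell^i(v)\in(t_0,t_0+w]$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:events} proves this lemma from the exact joint law of the hidden samples. Given these events, the rest of the argument is deterministic.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
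Assume (E1)--(E4). We begin with a consequence of (E2).

\emph{Claim.} Let $i,i'$ be as in (E2), and let $\kappa$ be an integer. Suppose that $|K^i(t)|<t$ for all $t\ge\kappa$, and that $K^i\cap K^{i''}\subseteq K^i(\kappa)$ for all $i''\in I(i,i')\setminus\{i,i'\}$. Then $K^i\cap K^{i'}\subseteq K^i(\kappa)$.

Otherwise, choose $v\in(K^i\cap K^{i'})\setminus K^i(\kappa)$ with the largest level $t=\ell^i(v)>\kappa$. Then $K^i\cap K^{i'}\subseteq K^i(t)$, so $|K^i\cap K^{i'}|<t$. By hypothesis, $v$ lies in no other clique indexed by $I(i,i')$. This contradicts (E2) and proves the claim.

We now show by induction that the first $\rho$ rounds are $2\Delta\rho$-good. The case $\rho=0$ is vacuous. Suppose the statement holds for some $\rho<R'$, put $k=2\Delta\rho$, and let $i'$ be a query of round $\rho+1$.

The claim with $\kappa=k$ gives $K^i\cap K^{i'}\subseteq K^i(k)$ for every $i$ from an earlier round. So (a) continues to hold for the earlier queries. By (E1), the clique $A=K^{i'}\cap U^{i'}$ is empty or lies in one earlier $K^i$, and hence in $K^i(k)$. In particular $a=|A|\le k$.

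By (E3), every fresh vertex of $K^{i'}$ has level greater than $t_0=2a-k-1$. We have $|t_0|\le k+1\le B$, so (E4) applies. For every $t\ge k+2\Delta$ it gives
\[
 |K^{i'}(t)|<a+\frac{t-2a+k+1}4+\Delta\le\frac{t+3k+1}4+\Delta\le t.
\]
Thus every query of round $\rho+1$ satisfies (b) with $k+2\Delta$ in place of $k$.

It remains to check (a) for a query $i$ of round $\rho+1$. Its overlaps with earlier cliques lie in $K^i(k+2\Delta)$ by definition. Its overlap with another clique of the same round does too, by the claim with $\kappa=k+2\Delta$. This completes the induction. At $\rho=R'$, conditions (a) and (b) give the lemma.
\end{proof}

\subsection{A large clique gives a TV gap}\label{sec:gap}

A genuine sample determines the clique that generated it. For $y\in\R^d$, let
\[
 D_G(y)=\{(j,u,r)\in G:\langle u,y_j\rangle\ge m_j/2\}.
\]
Let $E_G$ be the set of $y$ such that $|D_G(y)|\ge B/4$ and a draw $\xi\sim\mu_G^h$ with $h=h_{y/\gamma^2}$ satisfies $K(\xi)=D_G(y)$ with probability at least $1/2$.

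\begin{lemma}[Recognizing genuine samples]\label{lem:decode}
$\E\bigl[\pi_G(\R^d\setminus E_G)\,\one_{\Iso}\bigr]\le8/d$.
\end{lemma}

The proof is in Appendix~\ref{app:decode}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $G$, and then draw $\widehat s$ as in Lemma~\ref{lem:oracle}. Fix an algorithm, and let $\widetilde Y$ be the output of the tilt algorithm that simulates it. Append one more round with two tilt queries, both using $h=h_{\widetilde Y/\gamma^2}$.

If $\widetilde Y\in E_G$, then with conditional probability at least $1/4$ both new hidden cliques equal $D_G(\widetilde Y)$. In that case they share at least $B/4\ge2\Delta(R+1)$ vertices. Lemma~\ref{lem:overlap} with $R'=R+1$ therefore gives $\Pr[\widetilde Y\in E_G]\le4/d$. Adding the coupling error, we get $\E[Q(E_G)]\le5/d$.

For every instance, $1-\TV(Q,\pi_G)\le\pi_G(\R^d\setminus E_G)+Q(E_G)$. By Lemmas~\ref{lem:iso} and~\ref{lem:decode},
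\[
 \E\bigl[1-\TV(Q,\pi_G)\bigm|\Iso\bigr]\le26/d.
\]
Markov's inequality gives $\Pr[\TV(Q,\pi_G)<0.9\mid\Iso]\le260/d\le0.1$. The law of $(\pi_G,\widehat s)$ conditioned on $\Iso$ does not depend on the algorithm, and it has all three properties.
\end{proof}

The same proof applies to the oracle of an any-order autoregressive model. A query to this oracle pins some coordinates of a distribution on $\{\pm1\}^d$, and the answer lists the conditional marginals of the others.

\begin{corollary}[Approximate conditional marginals]\label{cor:marginals}
For polynomial $P$ and inverse-polynomial $\eps$, sampling a full-support distribution on $\{\pm1\}^d$ to total variation error $1/10$ requires $\Omega(\sqrt d/\log^{3/2}d)$ rounds in the worst case, even if every returned marginal has additive error at most $\eps$.
\end{corollary}

\begin{proof}
Take $\gamma=1$ and the target $\mu_G$. Pinning is a tilt by the product law that is deterministic on the pinned coordinates and uniform on the rest. Build the table of Appendix~\ref{app:oracle} with one entry for each pinning, and omit the interpolation. Its entries have error at most $\eta\le\eps$, and the simulation by tilt queries is unchanged. Adding $\cN(0,I_d)$ noise to the output turns a sampler for $\mu_G$ into one for $\pi_G$ without increasing the error. The proof of Theorem~\ref{thm:lower} now applies.
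\end{proof}

\subsection{Why the exponent is $1/2$}\label{sec:why}

Adding a vertex to a clique thins every codebook by a factor $M$, which lowers every threshold by one rank. To prevent one discovery from triggering many others, there must be less than one clique vertex per level on average. This is why we use $L=\Theta(B)$ ranks. The largest codebook then has size $M^{\Theta(B)}$, and it must be decodable from a noisy block. This requires $m\gtrsim B\log M$, and hence
\[
 d\approx Bm\gtrsim B^2\log d.
\]
In \cite{KW26}, adjacent codebook rates must be separated by the fluctuations of a log-likelihood, which leads to $m\gtrsim B^2\log d$ and the exponent $1/3$. Our codebooks need no such separation. Many of them may be near their thresholds in the same query, but the words found there cannot be used together.

\section{A nearly matching upper bound}\label{sec:upper}

\begin{theorem}[Parallel upper bound]\label{thm:upper}
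Fix $\gamma>0$. Let $d$ be large, $P\ge d^5$ and $\eps\le10^{-3}/\sqrt{\log d}$. There is an algorithm with $O(1+\sqrt{d/\log P})$ rounds of at most $P$ queries such that $\TV(Q,\pi)\le1/10$ for every $\pi=\mu*\cN(0,\gamma^2I_d)$ with $\E_\mu\|X\|_2^2\le d$ and every oracle satisfying \eqref{eq:L2}.
\end{theorem}

We compare the true diffusion with an Euler chain driven by the oracle. We then sample that chain one long segment at a time, using frozen-drift proposals in the manner of \cite{ABC25}.

\paragraph{The Euler chain.}
Let $T=\gamma^{-2}$, $n=\lceil10^4Td\rceil$ and $\delta=T/n$. Let $Y_t=tX+W_t$, where $X\sim\mu$ and $W$ is an independent Brownian motion. Then $Y_T/T\sim\pi$. For $0<t<T$ we have $Y_t/t\sim\pi^{(\sigma_t)}$ with $\sigma_t^2=1/t-\gamma^2$. In view of \eqref{eq:tweedie}, we estimate $\E[X\mid Y_{i\delta}=y]$ by
\[
 g_0(y)=0,\qquad
 g_i(y)=\frac{y+\widehat s_{\sigma_{i\delta}}(y/(i\delta))}{i\delta}\quad(0<i<n).
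\]
Let $\mathbb P$ be the law of $(Y_{i\delta})_{i=0}^n$. Let $\widehat{\mathbb P}$ be the law of the chain
\[
 y_0=0,\qquad y_{i+1}=y_i+\delta g_i(y_i)+\sqrt\delta\,Z_i,
\]
where the $Z_i$ are independent standard Gaussians.

\paragraph{Segments.}
Put $S=\frac12\log P$. We cut any path $(y_i)$ into segments, the first starting at $0$. A segment starting at $a$ ends at the first $b\in(a,n)$ with
\begin{equation}\label{eq:cut}
 \delta\sum_{i=a}^{b}\|g_i(y_i)-g_a(y_a)\|_2^2>S,
\end{equation}
or at $b=n$ if there is none. The next segment starts at $b$. All endpoints are stopping times. Let $J$ be the number of segments.

\begin{lemma}[Few segments]\label{lem:segments}
We have $\TV(\mathbb P,\widehat{\mathbb P})\le0.01$ and $\E_{\mathbb P}J\le1+6\sqrt{Td/S}$.
\end{lemma}

The proof is in Appendix~\ref{app:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose a segment starts at $a$, and that $y_a$ and $u=g_a(y_a)$ are known. Let $C=100ne^S$. Draw $\lceil2C\log(100n)\rceil$ independent proposals, each following $y_{i+1}=y_i+\delta u+\sqrt\delta Z_i$ up to time $n$. In one round, evaluate $g_i(y_i)$ at all their points with $a<i<n$. This takes $O(d^2\sqrt P\log d)\le P$ queries.

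Cut each proposal at its endpoint $b$. The likelihood ratio of the stopped Euler chain to the stopped proposal is
\[
 \Lambda=\exp\sum_{i=a}^{b-1}\Bigl(\sqrt\delta\,\langle g_i(y_i)-u,Z_i\rangle-\frac\delta2\|g_i(y_i)-u\|_2^2\Bigr),
\]
which the algorithm can compute. Accept each proposal with probability $\min\{1,\Lambda/C\}$, and keep the first one accepted. If $b<n$, the value $g_b(y_b)$ needed for the next segment has already been queried.

The definition of $b$ gives $\delta\sum_{i=a}^{b-1}\|g_i(y_i)-u\|_2^2\le S$. Hence $\Lambda^2$ is at most $e^S$ times a stopped exponential martingale, and $\E\Lambda^2\le e^S$. It follows that
\[
 \E(\Lambda-C)_+\le \E\Lambda^2/C\le1/(100n).
\]
So an accepted proposal is within total variation $1/(100n)$ of the Euler segment. Each proposal is accepted with probability at least $1/(2C)$, so all are rejected with probability at most $1/(100n)$. There are at most $n$ segments. The whole path can therefore be coupled to $\widehat{\mathbb P}$ with error $0.02$, and to $\mathbb P$ with error $0.03$.

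Output $y_n/T$. If some round accepts nothing, or the path is unfinished after $1+\lceil600\sqrt{Td/S}\rceil$ rounds, output $0$ instead. By Lemma~\ref{lem:segments} and Markov's inequality, the round limit adds at most $0.01$ to the error.
\end{proof}

\section{Conclusion and future directions}

Smooth near-isotropic targets need $\widetilde\Theta(\sqrt d)$ rounds of score evaluations in the worst case, whether the error is controlled in mean square or at every point. Three questions remain.
\begin{enumerate}
\item \textbf{Exact scores.} Theorem~\ref{thm:lower} gives $d^{1/2-o(1)}$ rounds whenever $\log(P/\eps)=d^{o(1)}$, but it says nothing for $\eps=0$. Does the bound hold for exact scores, or for the exact counting oracle of \cite{AGR24}?
\item \textbf{The logarithmic gap.} Our bounds differ by a factor of $\log d$, which comes from the additive $\Delta$ in (E4). We do not know which bound is closer to the truth.
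\item \textbf{Total queries.} Our algorithm uses large batches. The number of sequential queries needed under \eqref{eq:L2} is only known to lie between $\widetilde\Omega(\sqrt d)$ and $\widetilde O(d)$.
\end{enumerate}

\appendix

\section{Deferred proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

Let $\nu_0$ be the law of $\xi=(x,\mathbf r)$ with $x$ uniform and $\mathbf r\sim\nu$ independent. Put $W(\xi)=\one\{\overline{K(\xi)}\subseteq G\}/q(\overline{K(\xi)})$. Then
\[
 \E_G W(\xi)=1,\qquad
 \E_G[W(\xi)W(\xi')]=1/q(\overline{K(\xi)\cap K(\xi')})\ge1.
\]
For $|\phi|\le1$, the variable $S_\phi=\E_{\xi\sim\nu_0}[\phi(x)W(\xi)]$ has mean $\E_{\nu_0}\phi$. To bound its variance, use $1/q(\overline K)\le\prod_{v\in K}M^B/q_v$ and the independence of the blocks under $\nu_0$:
\begin{align*}
 \operatorname{Var}S_\phi
 &\le\E_{\xi,\xi'\sim\nu_0}\bigl[1/q(\overline{K(\xi)\cap K(\xi')})\bigr]-1
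 \le\prod_{j=1}^B\Bigl(1+\sum_{u,r}\frac{M^B/q_{(j,u,r)}}{(2L\,2^{m_j})^2}\Bigr)-1\\
 &\le(1+M^{B-L})^B-1\le2d^{-68}.
\end{align*}
The last step uses $L=24B$ and $M\ge d^3$.

Apply Chebyshev's inequality to the constant function, the coordinates, and the products of two distinct coordinates. With probability at least $1-2d^{-40}$, each of these at most $d^2$ variables is within $d^{-13}$ of its mean. Then $Z_G=S_1\ge1/2$, and every coordinate and every such product has $\mu_G$-mean at most $2d^{-13}$ in absolute value. Hence $\pi_G$ has mean of norm at most $2d^{-25/2}$, and its covariance is within $2d^{-12}+4d^{-25}$ of $\Gamma I_d$ in operator norm. \qed

\subsection{Proof of Lemma~\ref{lem:oracle}}\label{app:oracle}

Let $f(\theta)$ be the mean of $x$ under $\mu_G^{h_\theta}$. Its Jacobian is a covariance matrix with entries in $[-1,1]$, so $f$ is $d$-Lipschitz. By \eqref{eq:tweedie}, $s_{\pi_G,\sigma}(y)=(f(y/\tau^2)-y)/\tau^2$.

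\paragraph{The table.}
For each $\theta\in\eta\mathbb Z^d$ and $a\in[d]$, let $\bar b$ be the average of $n_0$ independent answers to the tilt query with $h=h_\theta$ and $\psi(x)=\frac12+\frac14\langle x,e_a\rangle$. Set $\widetilde f_a(\theta)=4\bar b-2$. This estimate is unbiased and has variance at most $4/n_0$, so
\begin{equation}\label{eq:table}
 \Pr\bigl[\|\widetilde f(\theta)-f(\theta)\|_2>\eta\bigm|G\bigr]\le4d/(n_0\eta^2).
\end{equation}
Set $\widehat f(\theta)=\widetilde f(\theta)$ if the error is at most $\eta$. Otherwise \emph{correct} the entry by setting $\widehat f(\theta)=f(\theta)$.

\paragraph{Interpolation.}
Triangulate each grid cube according to the order of the fractional parts of the coordinates, and extend $\widehat f$ linearly on each simplex. The $d+1$ vertices of a simplex form a path that takes one step $\eta e_a$ in each direction $a$. So the Jacobian of $\widehat f$ has entries of absolute value at most $3$, and $\widehat f$ is $3d$-Lipschitz. A simplex has diameter $\eta\sqrt d$, so everywhere
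\[
 \|\widehat f-f\|_2\le\eta+\eta d^{3/2}\le\gamma\eps.
\]
Define $\widehat s_\sigma(y)=(\widehat f(y/\tau^2)-y)/\tau^2$. Its error is at most $\gamma\eps/\tau^2\le\eps/\sigma$, and its Lipschitz constant is at most $\gamma^{-2}+3d\gamma^{-4}$.

\paragraph{Simulation.}
A score query reads at most $d+1$ table entries, and which entries it reads depends only on the query. The tilt algorithm generates $\widetilde f(\theta)$ when it is first needed, stores it, and uses it in place of $\widehat f(\theta)$. It pads each round to exactly $P(d+1)dn_0$ tilt queries. Since $R\le d$, it reads at most $2d^2P$ entries and makes at most $N-2$ queries. The two executions agree unless one of these entries is corrected. Given $G$, each new entry is independent of the past, so by \eqref{eq:table} this has probability at most $8d^3P/(n_0\eta^2)\le1/d$. \qed

\subsection{Proof of Lemma~\ref{lem:events}}\label{app:events}

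\paragraph{The joint law.}
Call a set $I$ of queries \emph{closed} if, along with any query, it contains all queries from earlier rounds. An \emph{outcome} on $I$ is any tuple $\omega=(\xi^i,b^i)_{i\in I}$ of marked points and answer bits. The bits determine $(h^i,\psi^i)$ for every $i\in I$.

Let $F=\bigcup_{i\in I}\overline{K^i}$, and for $e\in F$ let $n_e$ be the number of $i\in I$ with $e\in\overline{K^i}$. Let $\beta^i\in[1/4,3/4]$ be the probability of the bit $b^i$ given $x^i$. Multiply \eqref{eq:tilt} over $i\in I$ and average over $G$. Conditioning $G$ to contain $F$ gives the law of $G\cup F$, so
\begin{equation}\label{eq:joint}
 \Pr[\omega]=\Psi(F)\prod_{e\in F}q_e^{1-n_e}\prod_{i\in I}h^i(x^i)\,\nu(\mathbf r^i)\,\beta^i,
 \qquad
 \Psi(F)=\E_G\prod_{i\in I}\frac1{Z_{G\cup F}(h^i)}.
\end{equation}
For fixed bits, \emph{$\Psi$ is nonincreasing in $F$}. This is the only property of $\Psi$ that we use. In particular, for every set $F'$ of elements disjoint from $F$,
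\begin{equation}\label{eq:dom}
 \Pr[F'\subseteq G\mid\omega]=q(F')\,\frac{\Psi(F\cup F')}{\Psi(F)}\le q(F').
\end{equation}

\paragraph{Event (E1).}
List the queries round by round. Every prefix $I$ of the list is closed. Its cliques contain at most $NB$ vertices in total. By \eqref{eq:dom}, the probability that some pair of these vertices lies in $G\setminus F$ is at most $(NB)^2/M$. So with probability at least $1-N^3B^2/M$, this happens for no prefix.

On that event, we show by induction on the prefix that a nonempty clique $A\subseteq\bigcup_{i\in I}K^i$ lies in a single $K^i$. Let $i$ be the last query of $I$. If $A$ is covered by the preceding cliques, apply the induction hypothesis. Otherwise some $v\in A$ lies in $K^i$ only. Every pair $\{v,v'\}\subseteq A$ belongs to $F$, and hence to $\overline{K^i}$. So $A\subseteq K^i$.

\paragraph{Event (E2).}
Fix $i,i'$ and a block $j$, and work on the closed set $I(i,i')$. Let $\omega$ be an outcome of positive probability in which (E2) fails at a vertex $v=(j,u,r)$. Put $s=|K^i\cap K^{i'}|$. Since $\ell^i(v)>s$, we have $q_v/h^i_j(u)>M^s$.

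For $z\in\{\pm1\}^{m_j}$, form $\omega^z$ by setting $r^i_j=r^{i'}_j=0$ and $x^i_j=z$. Everything else is unchanged, including all the bits, and so the queries are unchanged too. The factors in \eqref{eq:joint} change as follows.
\begin{itemize}
\item The set $F$ loses exactly the elements involving $v$, so $\Psi$ does not decrease.
\item Among those elements, $v$ and $s-1$ pairs have $n_e=2$, and the others have $n_e=1$. No other multiplicity changes. So $\prod_eq_e^{1-n_e}$ is multiplied by $q_vM^{1-s}$.
\item The factors $\nu$ are multiplied by $L^2$ in total, $h^i(x^i)$ is multiplied by $h^i_j(z)/h^i_j(u)$, and $\beta^i$ is multiplied by at least $1/3$.
\end{itemize}
Hence $\Pr[\omega^z]\ge\frac13L^2M\,h^i_j(z)\Pr[\omega]$. Summing over $z$ gives
\[
 \Pr[\omega]\le\frac3{L^2M}\sum_z\Pr[\omega^z].
\]
From $\omega^z$ we can read off $z=x^i_j$ and $u=x^{i'}_j$, so the pair $(\omega,z)$ is determined by $\omega^z$ and the rank $r$. Thus each outcome arises from at most $L$ pairs, and the failing outcomes have total probability at most $3/(LM)\le1/M$. A union bound over $i,i',j$ gives $N^2B/M$.

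\paragraph{Event (E3).}
Fix $i$ in round $\rho+1$, and condition on a $k$-good outcome of the first $\rho$ rounds. This determines $h^i$, $U^i$ and the candidate sets $A$. Each $K^{i'}(k)$ has at most $\min\{k,B\}$ vertices, so there are at most $NB^{k-a}$ candidates of size $a$, for $0\le a\le k$.

Let $v\notin U^i$. For $A\cup\{v\}$ to be a clique, $G$ must contain $v$ and $a$ pairs involving $v$, none of which lies in $F$. By \eqref{eq:dom} this has probability at most $q_vM^{-a}$. Applying \eqref{eq:mass} with $t=2a-k-1$, the failure probability is at most
\[
 \sum_{a=0}^kNB^{k-a}\cdot2BM^{2a-k-1}\cdot M^{-a}
 =\frac{2NB}M\sum_{a=0}^k\Bigl(\frac BM\Bigr)^{k-a}\le\frac{4NB}M.
\]
A union bound over $i$ gives $4N^2B/M$.

\paragraph{Event (E4).}
Fix $i,t_0,w$, and work on the closed set consisting of $i$ and all earlier rounds. Fix a set of $s=\lceil w/4+\Delta\rceil$ blocks. Consider the outcomes in which $K^i$ has, in each of these blocks, a fresh vertex with level in $(t_0,t_0+w]$.

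Modify such an outcome by setting $r^i_j=0$ in these blocks, keeping all words and bits. Every element removed from $F$ had $n_e=1$. So by \eqref{eq:joint}, the probability is multiplied by at least $L^s$. For a given block and word, at most $w$ ranks have their level in the window, so the modification is at most $w^s$-to-one. These outcomes therefore have total probability at most $(w/L)^s$.

Summing over the sets of blocks gives
\[
 \binom Bs\Bigl(\frac wL\Bigr)^s\le\Bigl(\frac{eBw}{sL}\Bigr)^s\le\Bigl(\frac e6\Bigr)^s\le\frac{2^{-w/4}}M.
\]
Since $\sum_{w\ge1}2^{-w/4}<6$, a union bound over $i,t_0,w$ gives $6N(2B+1)/M\le18NB/M$.

The four failure probabilities add up to at most $24N^3B^2/M$, which is at most $1/d$ by \eqref{eq:params}. \qed

\subsection{Proof of Lemma~\ref{lem:decode}}\label{app:decode}

In the \emph{true model}, draw $G$, draw $\xi$ from \eqref{eq:tilt} with $h$ uniform, and put $Y=x+\gamma Z$. In the \emph{planted model}, draw $\xi\sim\nu_0$ and an independent copy $G_0$ of the random graph, and put $G=G_0\cup\overline{K(\xi)}$ and $Y=x+\gamma Z$. By \eqref{eq:tilt}, the planted law of $(G,\xi,Y)$ has density $Z_G$ with respect to the true law.

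Call a triple \emph{bad} if $D_G(Y)\ne K(\xi)$ or $|K(\xi)|<B/4$. We bound the probability of this in the planted model. By \eqref{eq:params}, $e^{-m/(8\Gamma)}\le M^{-4L}$.

A given vertex of $K(\xi)$ is missing from $D_G(Y)$ with probability at most $e^{-m/(8\gamma^2)}\le M^{-4L}$. Any extra vertex of $D_G(Y)$ comes from $G_0$, which is independent of $Y$. For a uniform word $u$, the variable $\langle u,Y_j\rangle$ is centered and subgaussian with variance proxy $\Gamma m_j$. So the expected number of extra vertices in block $j$ is at most
\[
 \sum_rM^re^{-m/(8\Gamma)}\le2M^{-2L}.
\]
Finally, $|K(\xi)|$ is binomial with parameters $B$ and $1/2$, so it is below $B/4$ with probability at most $e^{-B/8}$. Since $B\ge16\Delta$, the planted probability of a bad triple is at most $3BM^{-2L}+e^{-B/8}\le2/d$.

On $\Iso$ we have $Z_G\ge1/2$. So in the true model, $\Iso$ and a bad triple occur together with probability at most $4/d$. In that model $Y\sim\pi_G$, and the conditional law of $\xi$ given $(G,Y)$ is $\mu_G^h$ with $h=h_{Y/\gamma^2}$. If $Y\notin E_G$, the triple is thus bad with conditional probability at least $1/2$. This gives the bound $8/d$. \qed

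\section{Deferred proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
The process $V_t=\E[X\mid Y_t]=\E[X\mid(Y_s)_{s\le t}]$ is a martingale with $\E\|V_T\|_2^2\le d$. Let $\zeta_i=g_i(Y_{i\delta})-V_{i\delta}$ for $0\le i<n$. Then $\|\zeta_0\|_2^2\le d$. For $0<i<n$ and $t=i\delta$, equations \eqref{eq:L2} and \eqref{eq:tweedie} give
\[
 \delta\,\E\|\zeta_i\|_2^2\le\frac{\delta\eps^2}{t^2\sigma_t^2}=\frac{\eps^2n}{i(n-i)}.
\]
For large $d$ we have $10^{-4}/(2d)\le\delta\le10^{-4}/d$. Therefore
\begin{equation}\label{eq:errsum}
 \delta\sum_{i=0}^{n-1}\E\|\zeta_i\|_2^2\le\delta d+2\eps^2(1+\log n)\le2\cdot10^{-4},
 \qquad \sum_{i=0}^{n-1}\E\|\zeta_i\|_2^2\le4d.
\end{equation}

In its own filtration, $Y$ is a Brownian motion plus the drift $V_t$. The standard Girsanov bound (as used in \cite{CCL23,BDDD24}) states that
\[
 D_{\mathrm{KL}}(\mathbb P\,\|\,\widehat{\mathbb P})
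 \le\frac12\sum_{i=0}^{n-1}\int_{i\delta}^{(i+1)\delta}\E\|V_t-g_i(Y_{i\delta})\|_2^2\,dt.
\]
By orthogonality of martingale increments, the right side is at most $\frac12(\delta d+\delta\sum_i\E\|\zeta_i\|_2^2)\le1.5\cdot10^{-4}$. Pinsker's inequality proves the first assertion.

For the second, let $0=a_0<\dots<a_J=n$ be the endpoints of the segments. For $0\le l<J-1$, put
\[
 D_l=\max_{a_l<i\le a_{l+1}}\|g_i(y_i)-g_{a_l}(y_{a_l})\|_2^2.
\]
By \eqref{eq:cut}, $S<\delta(a_{l+1}-a_l)D_l$. Taking square roots, summing and applying Cauchy--Schwarz gives
\[
 (J-1)\sqrt S\le\Bigl(T\sum_lD_l\Bigr)^{1/2}.
\]
Under $\mathbb P$,
\[
 D_l\le3\max_{a_l<i\le a_{l+1}}\|V_{i\delta}-V_{a_l\delta}\|_2^2
 +3\max_{a_l<i\le a_{l+1}}\|\zeta_i\|_2^2+3\|\zeta_{a_l}\|_2^2.
\]
The $a_l$ are bounded stopping times. By Doob's $L^2$ inequality and optional stopping, the first maxima have total expectation at most $4\,\E\|V_T\|_2^2\le4d$. Each $\zeta_i$ is charged at most twice by the other terms. With \eqref{eq:errsum}, this gives $\E\sum_lD_l\le12d+24d=36d$. Jensen's inequality finishes the proof.
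\end{proof}

\end{document}
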